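\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ddc}{dd^c}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}

\title[A local Ko\l odziej estimate]{A local Ko\l odziej estimate and Monge-Amp\`ere potentials in higher complex Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

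\begin{document}

\begin{abstract}
We consider the complex Monge-Amp\`ere equation on a compact K\"ahler manifold of dimension $k\geq2$, with density in $L(\log L)^p$ for some $p>k-1$. Solutions can be unbounded in this range. We prove that their singularities are determined locally by the density, we bound them pointwise by a logarithmic potential, and we find the critical value of $p$ for them to lie in each higher complex Sobolev space. The exponent $k-1$ is optimal.
\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 32W20, 32U05, 32Q15, 46E35.

\tableofcontents

\section{Introduction}

This paper gives local estimates for the complex Monge-Amp\`ere equation and shows that the higher complex Sobolev spaces serve as solution spaces for it. The first of these spaces, $W^*=W^*_1$, is due to Dinh-Sibony \cite{DS} and was developed by Vigny \cite{Vig}; see \cite{Ngu,NT} for recent work. The higher ones were defined by Dinh and studied by Do-Nguyen \cite{DN}.

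Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k\geq2$, with $\int_X\omega^k=1$ and with distance $d$. We write $\ddc=\frac{i}{\pi}\partial\bar\partial$ and $\omega_\varphi=\omega+\ddc\varphi$. We abbreviate (quasi-)plurisubharmonic to (q)psh.

\begin{definition}[Higher complex Sobolev spaces, \cite{DN}]
A function $\varphi_0\in W^{1,2}(X)$ lies in $W^*_q(X)$ if there are constants $c_j\geq0$ and qpsh functions $\varphi_1,\dots,\varphi_q$, with $\varphi_j\in W^{1,2}(X)$ for $j<q$, such that
\[d\varphi_{j-1}\wedge d^c\varphi_{j-1}\leq c_j\omega+\ddc\varphi_j\qquad(1\leq j\leq q).\]
One sets $\|\varphi_0\|_{*,q}=\|\varphi_0\|_{L^2}+\inf\sum_jc_j^{1/2^j}$.
\end{definition}

Let $f\geq0$ satisfy $\int_Xf\omega^k=1$. By \cite{GZ07,Din}, the class $\E(X,\omega)$ of $\omega$-psh functions of full Monge-Amp\`ere mass contains exactly one solution $u$ of
\begin{equation}\label{MA}
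(\omega+\ddc u)^k=f\omega^k,\qquad\sup_Xu=0.
\end{equation}
We assume throughout that
\begin{equation}\label{Orlicz}
\int_Xf\log^p(e+f)\,\omega^k\leq A
\end{equation}
for some $p>0$ and $A\geq1$. Ko\l odziej's theorem \cite{Kol} says that $u$ is bounded if $p>k$. For $p\leq k$ it can be unbounded, and one has global integral estimates instead; see \cite{DGL,DZZ}.

It is natural to ask whether $u$ is bounded on an open set where $f$ is well behaved. In dimension one this is clear. In higher dimension the equation is degenerate, and poles can travel along curves. Di Nezza-Lu \cite{DL} gave a positive answer when $f\leq e^{-\phi}$ on all of $X$, for a qpsh function $\phi$ that is locally bounded on the open set; see also \cite{Dang}, and \cite[Section 3]{DGZ} for their question on general densities. We know of no earlier answer under an Orlicz condition weaker than Ko\l odziej's.

In Section~\ref{sec3}, we show that one logarithm less than in Ko\l odziej's theorem makes the equation local. The first result is a comparison principle that requires no boundary condition.

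\begin{theorem}\label{thmA}
Assume $p>k-1$. Let $U\subset X$ be open and $K\subset U$ compact. Let $\psi\leq0$ be a psh function on $U$ whose non-pluripolar Monge-Amp\`ere measure satisfies $(\ddc\psi)^k\geq f\omega^k$ on $U$. Then
\[u\geq\psi-C\quad\text{on }K,\]
where $C$ depends only on $X,\omega,p,A,K$ and $U$.
\end{theorem}

The second result is a pointwise bound. Put $D=e\cdot\operatorname{diam}X$ and, for $g\geq0$,
\[\U_g(x)=\int_{y\in X}\min\Big\{\log\frac{D}{d(x,y)},\ \log(e+g(y))\Big\}\,g(y)\log^p(e+g(y))\,\omega^k(y).\]

\begin{theorem}\label{thmB}
Assume $p>k-1$. There is a constant $C=C(X,\omega,p,A)$ such that
\[-u\leq C\big(1+\U_f^{1/k}\big)\quad\text{on }X.\]
Moreover, for every $M$, the restriction of $u$ to $\{\U_f\leq M\}$ is continuous.
\end{theorem}

This plays the role of the upper bound by Wolff potentials for the $p$-Laplace and real Hessian equations \cite{KM,Lab}. Keeping only the second entry of the minimum gives back Ko\l odziej's bound for exponents greater than $k$. Using both entries localizes that bound.

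\begin{corollary}\label{cor}
Assume $p>k-1$ and let $U\subset X$ be open.
\begin{itemize}
\item[(1)] If $\int_Uf\log^r(e+f)\,\omega^k\leq A$ for some $r>k$, then $u$ is continuous on $U$. On a compact set $K\subset U$ it is bounded in terms of $X,\omega,p,r,A,K,U$.
\item[(2)] The set $\{u=-\infty\}$ has Hausdorff dimension zero.
\item[(3)] Let $u'$ solve \eqref{MA} on a second compact K\"ahler manifold $(X',\omega')$, with a density $f'$ satisfying \eqref{Orlicz}. Suppose that $U$ is biholomorphically identified with an open subset of $X'$ and that $f\omega^k=f'\omega'^k$ on $U$. Then $u'-C\leq u\leq u'+C$ locally on $U$.
\end{itemize}
\end{corollary}

The proofs apply B\l ocki's inequality \cite{Blo} to a truncated Green function and use H\"older continuity to reach a single point. Herbort \cite{Her} used this combination to estimate the Green function itself. We apply it to each dyadic layer of $\log f$. The local solutions obtained in this way are small away from the support of their measures, so they can be extended to $X$ and summed.

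In Section~\ref{sec4}, we turn to the spaces $W^*_q$. Do-Nguyen proved that the $\omega$-psh functions in $W^*_q(X)$ have full mass, and that they lie in the energy class $\E^{q-1}(X,\omega)$ if $q\geq2$. In the opposite direction, no class $\E^r(X,\omega)$ is contained in $W^*_1(X)$ in general (Example~\ref{ex2}). The equation nevertheless forces Sobolev regularity.

\begin{theorem}\label{thmC}
Let $q\geq1$. Assume that
\begin{itemize}
\item[(1)] $p>\max\{k-1,\ k(1-2^{-q})\}$, or
\item[(2)] $k=2$ and $p=q=1$.
\end{itemize}
Then $u\in W^*_q(X)$ and $\|u\|_{*,q}\leq C(X,\omega,p,q,A)$.
\end{theorem}

In particular, every potential of finite entropy on a compact K\"ahler surface lies in the space of Dinh-Sibony. Part (1) rests on Theorem~\ref{thmD}, which says that the singularity type of $u$ is realized in arbitrarily small K\"ahler classes.

The examples of Section~\ref{sec2} show that these results are sharp. Theorems~\ref{thmA}, \ref{thmB} and \ref{thmC} all fail when
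\begin{equation}\label{bad}
p<k-1,\qquad\text{or}\qquad p=k-1\ \text{ and }\ k\geq3.
\end{equation}
Theorem~\ref{thmC} also fails for $p<k(1-2^{-q})$. Thus \eqref{Orlicz} implies $u\in W^*_1(X)$ on all $X$ exactly when $p>k-1$ or $(k,p)=(2,1)$. We leave two borderline cases undecided: $(k,p)=(2,1)$ in Theorems~\ref{thmA} and \ref{thmB}, and $p=k(1-2^{-q})$ with $2^q>k$ in Theorem~\ref{thmC}.

\section{Basic tools and examples}\label{sec2}

This section collects the facts that we use and gives the counterexamples. We write $|E|=\int_E\omega^k$. The letter $C$ denotes constants that depend only on $X,\omega,p,A$ and on fixed charts, unless we say otherwise.

\subsection{Comparison principles}
Products of currents are non-pluripolar products. They are multilinear and local in the plurifine topology. In particular, $(T+T')^k\geq T^k+T'^k$ for closed positive $(1,1)$-currents. Below, $S$ is a product of $k-1$ closed positive $(1,1)$-currents with bounded local potentials. We refer to \cite{BEGZ,GZbook} for (F1)--(F3).

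\begin{itemize}
\item[(F1)] If $\phi\leq\phi'$ are bounded psh functions, then $\ddc\phi\wedge S\leq\ddc\phi'\wedge S$ and $(\ddc\phi)^k\leq(\ddc\phi')^k$ on the set $\{\phi=\phi'\}$.

\item[(F2)] If $\phi\in\E(X,\omega)$ and $\phi'$ is $\omega$-psh, then $\int_{\{\phi<\phi'\}}\omega_{\phi'}^k\leq\int_{\{\phi<\phi'\}}\omega_\phi^k$. If $\phi,\phi'$ are bounded and $s\omega$-psh, then
\[\int_{\{\phi<\phi'\}}(s\omega+\ddc\phi')\wedge S\leq\int_{\{\phi<\phi'\}}(s\omega+\ddc\phi)\wedge S.\]

\item[(F3)] The $\omega$-psh functions $\phi$ with $\sup_X\phi=0$ form a compact subset of $L^1$. They satisfy $\|\nabla\phi\|_{L^1}\leq C$ and $\int_Xe^{-\alpha_0\phi}\omega^k\leq C$ for some $\alpha_0>0$. Solutions of \eqref{MA} are bounded in terms of $\|f\|_{L^2}$ \cite{Kol}.

\item[(F4)] There are smooth positive densities $f_i\to f$ in $L^1$, of mass one, that satisfy \eqref{Orlicz} with $A+1$ in place of $A$. The corresponding solutions are smooth \cite{Yau} and converge to $u$ in $L^1$ \cite{GZ12}.
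\end{itemize}

A \emph{coordinate ball} $\B\subset X$ is an open set identified with the unit ball of $\mathbb C^k$ by a chart defined near its closure. We write $r\B$ for the concentric ball of radius $r$.

\begin{itemize}
\item[(F5)] Let $g\geq0$ be bounded and vanish outside $\frac12\B$. There is a unique psh function $v_g$ on $\B$, continuous up to the boundary, with $(\ddc v_g)^k=g\omega^k$ and $v_g|_{\partial\B}=0$. By \cite{GKZ} and homogeneity, $\|v_g\|_{C^\alpha}\leq C\|g\|_\infty^{1/k}$ for some $\alpha=\alpha(k)\in(0,1)$.

\item[(F6)] (B\l ocki \cite{Blo}) If $v,\rho\leq0$ are bounded psh functions on $\B$ and $v$ tends to $0$ at $\partial\B$, then
\[\int_\B(-v)^k(\ddc\rho)^k\leq k!\,\|\rho\|_\infty^{k-1}\int_\B(-\rho)(\ddc v)^k.\]
\end{itemize}

\subsection{Envelopes}
For $g$ continuous on $X$ and $s>0$, let $P_sg$ be the largest $s\omega$-psh function below $g$. It is continuous and increases with $g$ and with $s$. The measure $(s\omega+\ddc P_sg)^k$ is carried by $\{P_sg=g\}$. We also have $\osc P_sg\leq\osc g$ and $\|P_sg-P_sg'\|_\infty\leq\|g-g'\|_\infty$.

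\begin{lemma}\label{envelope}
Let $B,L\geq1$ and $\frac14\leq s\leq1$. Suppose that $g$ is $Be^L$-Lipschitz and that $\osc g\leq BL$. Then $|P_sg(x)-P_sg(y)|\leq e^{-L}$ whenever $d(x,y)\leq e^{-CL}$, where $C=C(X,\omega,B)$.
\end{lemma}

\begin{proof}
Choose a smooth $\tilde g$ with $|g-\tilde g|\leq e^{-L}/4$ and $\|\tilde g\|_{C^2}\leq e^{CL}$. It suffices to show that $P_s\tilde g$ is $e^{CL}$-Lipschitz. By Green's formula, this follows from $|\Delta P_s\tilde g|\leq e^{CL}$. The latter bound is due to Berman \cite{Ber}, and we recall his argument to track the constant.

Put $\theta=s\omega$. The smooth solutions of $(\theta+\ddc\psi_b)^k=e^{b(\psi_b-\tilde g)}\theta^k$ converge uniformly to $P_s\tilde g$ as $b\to\infty$ \cite{Ber}. Let $T=\tr_\theta(\theta+\ddc\psi_b)$ and $T_0=\tr_\theta(\theta+\ddc\tilde g)$. For the Laplacian $\Delta'$ of $\theta+\ddc\psi_b$, the Aubin-Yau inequality gives
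\[\Delta'(\log T-B'\psi_b)\geq b(1-T_0/T)-kB',\]
where $B'$ depends only on the curvature of $\omega$. If $b\geq2kB'$, then $T\leq2T_0$ at a maximum point of $\log T-B'\psi_b$. Hence $0<T\leq2(\max T_0)e^{B'\osc\psi_b}$. Now let $b\to\infty$.
\end{proof}

\subsection{Examples}
In the first two examples, $X=\PP^1\times\PP^{k-1}$ with affine coordinates $(w,z)$, and $\omega=\omega_1+\omega_2$ is the sum of the Fubini-Study forms. We ignore the normalizations of the volume and of $\sup u$, which play no role.

Put $t=-\log|z|$. Using a cut-off function and a small constant $c>0$, choose an $\omega_2$-psh function $\gamma\leq0$ on $\PP^{k-1}$ that is smooth outside $0$ and equals $-c\log\log t$ near $0$. Near $0$, the form $\ddc\gamma$ has $k-2$ eigenvalues of order $(|z|^2t\log t)^{-1}$ and one of order $(|z|^2t^2\log t)^{-1}$. Its top power has no atom at $0$, so $\gamma$ has full mass. For $0\leq\tau\leq1$ we have
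\[(\omega_2+\tau\ddc\gamma)^{k-1}\leq F\omega_2^{k-1},\]
where $F$ is bounded away from $0\in\PP^{k-1}$ and $F=C|z|^{2-2k}t^{-k}(\log t)^{1-k}$ near that point. The integral of $Ft^p$ near $0$ behaves like $\int^\infty t^{p-k}(\log t)^{1-k}dt$. It is finite exactly in the range \eqref{bad}.

\begin{example}\label{ex1}
Let $\gamma_1$ be a smooth $\omega_1$-psh function such that $\omega_1+\ddc\gamma_1$ vanishes on a disc $\Delta$. Put $u=\gamma_1(w)+\gamma(z)$. Its density satisfies $f\leq CF$, so \eqref{Orlicz} holds in the range \eqref{bad}. Moreover, $f=0$ on $U=\Delta\times\PP^{k-1}$. Yet $u=-\infty$ on the curve $\PP^1\times\{0\}$, which meets $U$. Thus Theorem~\ref{thmA} (with $\psi=0$), Theorem~\ref{thmB}, and parts (1) and (2) of Corollary~\ref{cor} fail in the range \eqref{bad}.
\end{example}

\begin{example}\label{ex2}
Consider the $\omega$-psh function
\[u=\tfrac12\log\big(|w|^2+e^{2\gamma(z)}\big)-\tfrac12\log(1+|w|^2).\]
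We have $\gamma\leq u\leq0$, and $\gamma\in\E^r(X,\omega)$ for every $r$. So $u$ lies in every class $\E^r(X,\omega)$. With $\tau=e^{2\gamma}/(|w|^2+e^{2\gamma})$, a direct computation gives
\[\omega_u^k=k(\omega_2+\tau\ddc\gamma)^{k-1}\wedge\frac{e^{2\gamma}(1+|w|^2)^2}{(|w|^2+e^{2\gamma})^2}\,\omega_1 .\]
On each fiber $\PP^1\times\{z\}$, the last factor is a probability measure with density at most $e^{-2\gamma}$. Hence $\log(e+f)\leq Ct$ near $z=0$, and \eqref{Orlicz} holds in the range \eqref{bad}.

On the annulus $e^{\gamma(z)}\leq|w|\leq\frac12$ we have $\partial u/\partial\log|w|\geq\frac12-\frac15$. So the Dirichlet energy of $u$ on the fiber tends to infinity as $z\to0$. Suppose that $du\wedge d^cu\leq c_1\omega+\ddc\varphi_1$. Wedging with the pull-back of any smooth probability measure on $\PP^{k-1}$ shows that every average of these energies is at most $c_1$. This is a contradiction, so $u\notin W^*_1(X)$.
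\end{example}

\begin{example}\label{ex3}
Let $X$ be arbitrary and $p<k(1-2^{-q})$. Choose $a$ with $2^{-q}<a<1-p/k$. Let $u$ be an $\omega$-psh function that is smooth outside one point and equals $-ct^a$ in a chart centered there, where $t=-\log|z|$. Its density is of order $|z|^{-2k}t^{k(a-1)-1}$, so \eqref{Orlicz} holds. For $1/a<\alpha<2^q$, no function $e^{c'|u|^\alpha}$ with $c'>0$ is integrable. By \cite[Section 3]{DN}, every element of $W^*_q(X)$ has such an integrable exponential. Hence $u\notin W^*_q(X)$.
\end{example}

\section{Local estimates}\label{sec3}

In this section we assume $p>k-1$ and prove Theorems~\ref{thmA} and \ref{thmB}.

\subsection{Set up}
For $N\geq e$, put
\[\eps_N=(\log N)^{-\kappa},\qquad\text{where }\kappa=\frac{p-k+1}{k}>0.\]
We call $g$ an \emph{$N$-tail} if $g=f\one_E$ for a Borel set $E\subset\{f>N\}$. The \emph{layers} of $g$ are the functions
\[g_j=g\,\one_{\{2^j<\log f\leq2^{j+1}\}},\qquad j\geq0.\]
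Only the layers with $2^{j+1}>\log N$ can be nonzero, and $g_j$ is an $e^{2^j}$-tail. The potential $\U_g$ increases with $g$. If $g$ is a tail, then $\U_g(x)\leq C$ whenever $x$ stays at a fixed distance from $\{g>0\}$. By Fubini's theorem,
\begin{equation}\label{UL1}
\|\U_g\|_{L^1}\leq C\int_Xg\log^p(e+g)\,\omega^k.
\end{equation}

\subsection{Estimates}
The exponent $k-1$ comes from the following lemma.

\begin{lemma}\label{ball}
Let $\B$ be a coordinate ball and let $g$ be a bounded $N$-tail that vanishes outside $\frac12\B$. Then
\[-v_g\leq C\eps_N\big(1+\U_g^{1/k}\big)\quad\text{on }\B.\]
In particular, $-v_g\leq C\eps_N$ on $\B\setminus\frac58\B$.
\end{lemma}

\begin{proof}
The comparison principle on $\B$ gives $v_g\geq\sum_jv_{g_j}$. Fix $j$ and $x\in\B$, and put $L=2^j$ and $v=v_{g_j}$. By (F5), $\|v\|_{C^\alpha}\leq Ce^{2L}$.

Let $G_x=\log|T_x|$, where $T_x$ is an automorphism of $\B$ sending $x$ to $0$. By the Schwarz lemma, $|x-y|\leq2|T_x(y)|$. Put $\Lambda=3L/\alpha$ and $\rho=\max(G_x,-\Lambda)$. Then $(\ddc\rho)^k$ is a probability measure carried by $\{G_x=-\Lambda\}$. On this set we have $|x-y|\leq2e^{-\Lambda}$, hence $|v(y)-v(x)|\leq Ce^{-L}$. Therefore (F6) gives
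\[\big(-v(x)-Ce^{-L}\big)_+^k\leq k!\,\Lambda^{k-1}\int_\B(-\rho)\,g_j\,\omega^k.\]
Where $g_j(y)\neq0$, we have
\[-\rho(y)\leq C\min\Big\{\log\frac{D}{d(x,y)},\log(e+g(y))\Big\}\quad\text{and}\quad g_j\leq L^{-p}g\log^p(e+g).\]
So the right-hand side above is at most $CL^{k-1-p}\U_g(x)$. We obtain
\[-v_{g_j}(x)\leq C2^{-j\kappa}\U_g(x)^{1/k}+Ce^{-2^j}.\]
Summing over the $j$ with $2^{j+1}>\log N$ proves the lemma.
\end{proof}

\begin{lemma}\label{glue}
Let $v\leq0$ be psh on a coordinate ball $\B$, with $v\geq-\eps$ on $\B\setminus\frac58\B$. Then there is a $C\eps\omega$-psh function $\tilde v\leq0$ on $X$ that equals $v-C\eps$ on $\frac58\B$ and is at least $-2C\eps$ elsewhere.
\end{lemma}

\begin{proof}
Fix a smooth function $\tau$ on $X$ equal to $6(|z|^2-\frac9{16})$ near the closure of $\frac78\B$. It is less than $-1$ on $|z|=\frac58$ and positive on $|z|=\frac78$. Take $v$ on $\frac58\B$, take $\max(v,\eps\tau)$ on $\frac78\B\setminus\frac58\B$, and take $\eps\tau$ elsewhere. These pieces glue to a $C\eps\omega$-psh function. Subtract $C\eps$, where $C\geq\|\tau\|_\infty$.
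\end{proof}

\begin{proposition}\label{sub}
For every $N$-tail $g$, there is a $C\eps_N\omega$-psh function $\Psi_g\leq0$ on $X$ such that
\[(C\eps_N\omega+\ddc\Psi_g)^k\geq g\omega^k\qquad\text{and}\qquad-\Psi_g\leq C\eps_N\big(1+\U_g^{1/k}\big).\]
\end{proposition}

\begin{proof}
Fix finitely many coordinate balls $\B_\nu$ and a Borel partition of $X$ into sets $X_\nu\subset\frac12\B_\nu$. Apply Lemmas~\ref{ball} and \ref{glue} to the bounded $e^{2^j}$-tail $g_j\one_{X_\nu}$. We get a $C2^{-j\kappa}\omega$-psh function $\tilde v_{j,\nu}\leq0$ with
\[(C2^{-j\kappa}\omega+\ddc\tilde v_{j,\nu})^k\geq g_j\one_{X_\nu}\omega^k,\qquad-\tilde v_{j,\nu}\leq C2^{-j\kappa}\big(1+\U_g^{1/k}\big).\]
Let $\Psi_g$ be the sum of these functions over all $\nu$ and all $j$ with $2^{j+1}>\log N$. By \eqref{UL1}, it is not identically $-\infty$. The current $C\eps_N\omega+\ddc\Psi_g$ dominates every finite sum of the currents above, and multilinearity gives the first inequality.
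\end{proof}

\subsection{Bounding by quasi-plurisubharmonic functions}
The next lemma deals with the bounded part of $f$.

\begin{lemma}\label{dom}
Let $0<\eps<1$, $N\geq e$ and $\eta=\big(\eps^k/(2N+2)\big)^2$. Let $\Phi$ be a $(1-\eps)\omega$-psh function such that
\[\big((1-\eps)\omega+\ddc\Phi\big)^k\geq f\one_{\{f>N\}}\omega^k\qquad\text{and}\qquad|\{u<\Phi\}|\leq\eta.\]
Then $u\geq\Phi-C\eps$, where $C=C(X,\omega)$.
\end{lemma}

\begin{proof}
Put $E=\{u<\Phi\}$. Solve $\omega_\varphi^k=c(1+\eta^{-1/2}\one_E)\omega^k$ with $\sup_X\varphi=0$. The normalizing constant satisfies $\frac12\leq c\leq1$, and the density has $L^2$ norm at most $2$. Hence $-C\leq\varphi\leq0$.

The function $\Phi'=\Phi+\eps\varphi$ is $\omega$-psh, and $E'=\{u<\Phi'\}$ is contained in $E$. On $E$ we have
\[\omega_{\Phi'}^k\geq\big(f\one_{\{f>N\}}+N+1\big)\omega^k\geq(f+1)\omega^k.\]
By (F2), $\int_{E'}(f+1)\omega^k\leq\int_{E'}f\omega^k$. So $u\geq\Phi'$ almost everywhere. Both functions are qpsh, so the inequality holds everywhere.
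\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix $N_0$ such that $C\eps_{N_0}\leq\frac12$ in Proposition~\ref{sub}, and put $g_0=f\one_{\{f>N_0\}}$. By (F3), $|\{u<-t\}|\leq C/t$. So Lemma~\ref{dom}, with $\eps=\frac12$, applies to $\Psi_{g_0}-t$ for some $t\leq C$. It gives
\[u\geq\Phi_0:=\Psi_{g_0}-C\geq-C\big(1+\U_f^{1/k}\big).\]
This is the first assertion. Note that $\Phi_0$ is $\frac12\omega$-psh.

For the second assertion we adapt an argument from \cite{DL}. Let $u_i$ be smooth $\omega$-psh functions decreasing to $u$ \cite{BK}. We may assume $u_i\leq1$. Given $0<\eps<\frac14$, choose $N$ such that $C\eps_N\leq\eps$ in Proposition~\ref{sub}. Put $g=f\one_{\{f>N\}}$ and
\[\Phi=(1-4\eps)u_i+4\eps\Phi_0+\Psi_g-\eps.\]
This function is $(1-\eps)\omega$-psh and satisfies the first hypothesis of Lemma~\ref{dom}. Since $\Phi_0\leq u\leq u_i$, we have $\Phi\leq u_i-\eps$. So $|\{u<\Phi\}|\to0$ as $i\to\infty$. For large $i$, the lemma gives
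\[0\leq u_i-u\leq4\eps(u_i-\Phi_0)-\Psi_g+C\eps\leq C\eps\big(1+\U_f^{1/k}\big).\]
Thus $u_i\to u$ uniformly on $\{\U_f\leq M\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
It suffices to prove the estimate on $\frac14\B$ for a coordinate ball $\B\Subset U$. Constants may now depend on $\B$. For $N'>N$, split $f\one_{\{f>N\}}$ as $g+h$, where
\[g=f\,\one_{\frac12\B\cap\{N<f\leq N'\}}.\]
Both $g$ and $h$ are $N$-tails, and $g$ is bounded.

We first check that $\psi\leq v_g$ on $\B$. The function $\max(\psi,v_g)$ is bounded, psh, and tends to $0$ at $\partial\B$. Its Monge-Amp\`ere measure dominates $g\omega^k$ on $\{\psi>v_g\}$ by plurifine locality, and on $\{\psi\leq v_g\}$ by (F1). The comparison principle gives $\max(\psi,v_g)\leq v_g$.

Let $\tilde v_g$ be the extension given by Lemmas~\ref{ball} and \ref{glue}. Fix $N$, independently of $N'$, so large that $\tilde v_g$ and $\Psi_h$ are both $\frac14\omega$-psh and satisfy their Monge-Amp\`ere inequalities for the form $\frac14\omega$. As in the previous proof, Lemma~\ref{dom} applies to $\tilde v_g+\Psi_h-t$ for some $t\leq C$. Hence
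\[u\geq\tilde v_g+\Psi_h-C\geq\psi-C-C\,\U_h^{1/k}\quad\text{on }\tfrac14\B.\]
The part of $h$ outside $\frac12\B$ contributes at most $C$ to $\U_h$ on $\frac14\B$. Inside $\frac12\B$, we have $h=f\one_{\{f>N'\}}$. By \eqref{UL1}, the potential of this second part tends to $0$ in $L^1$ as $N'\to\infty$. So $u\geq\psi-C$ almost everywhere on $\frac14\B$, and hence everywhere on $\frac14\B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) Decrease $p$ so that $k-1<p\leq r-1$. For $x\in K$, bound the minimum in $\U_f(x)$ by its second entry on $U$, and by its first entry on $X\setminus U$. This bounds $\U_f$ on $K$, and Theorem~\ref{thmB} applies.

(2) By Frostman's lemma, a Borel set of positive Hausdorff dimension carries a probability measure $\nu$ with bounded logarithmic potential. By Fubini's theorem and Theorem~\ref{thmB}, $u\in L^k(\nu)$. So $u$ is not identically $-\infty$ on that set.

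(3) Work in a coordinate ball contained in $U$, and let $\tau'\leq0$ be a smooth bounded potential of $\omega'$ there. Theorem~\ref{thmA} with $\psi=u'+\tau'$ gives $u\geq u'-C$ on a smaller ball. The other inequality follows by symmetry.
\end{proof}

\section{Complex Sobolev regularity}\label{sec4}

In this section we prove Theorem~\ref{thmC}. By Example~\ref{ex2}, lower bounds on $u$ cannot suffice. We use the following two-sided approximation instead.

\subsection{Approximation in small K\"ahler classes}

\begin{theorem}\label{thmD}
Assume $k-1<p<k$. For every $0<s\leq1$, there is an $s\omega$-psh function $u_s$ such that
\[u-Cs^{1-k/p}\leq u_s\leq u\quad\text{on }X.\]
\end{theorem}

We begin with a variant of B\l ocki's inequality that has no boundary condition. Put $\beta=\ddc|z|^2$.

\begin{lemma}\label{mass}
Let $\Phi,V$ be continuous psh functions on the unit ball of $\mathbb C^k$, and put $w=(\Phi-V)_+$. Suppose that $w\leq h$ and that $(\ddc V)^k=0$ on $\{w>0\}$. Then, for $L\geq1$,
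\[\min_{|z|=e^{-L}}w^k\leq C(k)\sum_{a=0}^{k-1}L^ah^{k-a}\int_{\{w>0\}}\beta^{k-a}\wedge(\ddc V)^a.\]
\end{lemma}

\begin{proof}
Put $\rho=\max(\log|z|,-L)$. Fix radii $\frac12=r_0<\dots<r_k<1$ and set
\[I_a=\int_{\{|z|<r_a\}\cap\{w>0\}}w^{k-a}(\ddc\rho)^{k-a}\wedge(\ddc V)^a.\]
Then $I_0$ is the mean of $w^k$ on the sphere $|z|=e^{-L}$, and $I_k=0$.

Fix $a<k$, and put $b=k-a$ and $S=(\ddc\rho)^{b-1}\wedge(\ddc V)^a$. We claim that
\[\ddc(w^b)\wedge S\geq-b\,\one_{\{w>0\}}w^{b-1}\ddc V\wedge S.\]
For $b=1$, this follows from $w=\max(\Phi,V)-V$ and (F1). For $b\geq2$, it follows from $\ddc(w^b)\geq bw^{b-1}\ddc w\geq-bw^{b-1}\ddc V$.

Let $0\leq\chi\leq1$ be a cut-off function equal to $1$ on $\{|z|\leq r_a\}$ and supported in $\{|z|<r_{a+1}\}$. Since $-L\leq\chi\rho\leq0$, integration by parts gives
\[\int w^b\,\ddc(\chi\rho)\wedge S=\int\chi\rho\,\ddc(w^b)\wedge S\leq bL\,I_{a+1}.\]
On $\{|z|\geq r_a\}$ we have $\ddc(\chi\rho)\geq-C\beta$ and $0\leq\ddc\rho\leq C\beta$. Therefore
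\[I_a\leq kL\,I_{a+1}+Ch^{k-a}\int_{\{w>0\}}\beta^{k-a}\wedge(\ddc V)^a.\]
Iterating this inequality proves the lemma.
\end{proof}

The next lemma is a one-sided form of the Lipschitz truncation of Acerbi-Fusco \cite{AF}.

\begin{lemma}\label{trunc}
There is a constant $C_0=C_0(X,\omega)$ with the following property. Let $\varphi$ be a continuous $\omega$-psh function with $\sup_X\varphi=0$, and let $L\geq1$. Then
\[g(x)=\max_{y\in X}\big(\varphi(y)-C_0e^Ld(x,y)\big)\]
satisfies $\varphi\leq g\leq0$, $g\geq-CL$ and $|\{\varphi<g\}|\leq e^{-L}$.
\end{lemma}

\begin{proof}
By the exponential estimate in (F3), the supremum of $\varphi$ on any ball of radius $e^{-L}$ is at least $-CL$. This gives the lower bound for $g$.

Let $H=1+|\varphi|+\mathcal M|\nabla\varphi|$, where $\mathcal M$ is the Hardy-Littlewood maximal operator. We claim that
\[\varphi(y)-\varphi(x)\leq C\,d(x,y)H(x)\quad\text{for all }x,y.\]
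This is clear when $r=d(x,y)$ is bounded below, since $\varphi(y)\leq0$. For small $r$, work in a chart. Up to an error $Cr^2$, the value $\varphi(y)$ is at most the mean of $\varphi$ on a ball of radius $r$ around $y$. That mean differs from $\varphi(x)$ by at most a constant times the mean of $|\varphi-\varphi(x)|$ on a ball of radius $Cr$ around $x$. The latter is at most $Cr\mathcal M|\nabla\varphi|(x)$. This proves the claim.

Hence $g=\varphi$ on $\{CH\leq C_0e^L\}$. By (F3) and the maximal inequality, $|\{H>\lambda\}|\leq C/\lambda$. It remains to choose $C_0$ large.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{half}
Let $p>k-1$ and $\Lambda\geq1$. Let $\varphi$ be a continuous $\omega$-psh function such that, for all $t>0$ and all Borel sets $E$,
\begin{equation}\label{tail}
|E|\leq e^{-t}\quad\Longrightarrow\quad\int_E\omega_\varphi^k\leq(\Lambda/t)^p.
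\end{equation}
Then $\varphi-P_{1/2}\varphi\leq C\Lambda$, where $C=C(X,\omega,p)$.
\end{proposition}

\begin{proof}
Normalize $\sup_X\varphi=0$. Put $L_j=2^j\Lambda$, and let $g_j$ be given by Lemma~\ref{trunc} with $L=L_j$. The functions $g_j$ decrease uniformly to $\varphi$. Fix $\eps>0$ with $p-3k\eps>k-1$. Let $\eta_j=c2^{-j\eps}$, with $c$ chosen so that $\sum_{j\geq0}\eta_j=\frac14$. Define $s_0=\frac14$, $s_{j+1}=s_j+\eta_j$, and
\[\varphi_j=P_1g_j,\qquad v_j=P_{s_j}g_j,\qquad M_j=\max_X(\varphi_j-v_j).\]
Then $\varphi\leq\varphi_j$, $v_j\leq\varphi_j\leq g_j$, and $0\leq M_j\leq CL_j$. We will show that $\sup_jM_j\leq C\Lambda$. This suffices, because then $P_{1/2}g_j\geq v_j\geq\varphi-C\Lambda$, and we can let $j\to\infty$.

Fix $j$, and put $\theta=s_{j+1}\omega+\ddc v_{j+1}$ and $\Omega=\{v_{j+1}<v_j\}$.

\smallskip
\emph{Step 1: masses on $\Omega$.} Let $E=\{\varphi<g_j\}$. Outside $E$ we have $\varphi_{j+1}=\varphi$, so $\omega_{\varphi_{j+1}}^k\geq\omega_\varphi^k$ there by (F1). The two measures have the same total mass. Hence, by \eqref{tail},
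\[\int_E\omega_{\varphi_{j+1}}^k\leq\int_E\omega_\varphi^k\leq2^{-jp}.\]
The measure $\theta^k$ is carried by $\{v_{j+1}=g_{j+1}\}$. On this set $v_{j+1}=\varphi_{j+1}$, so $\theta^k\leq\omega_{v_{j+1}}^k\leq\omega_{\varphi_{j+1}}^k$ by (F1). At a point of this set lying in $\Omega$, we have $\varphi\leq g_{j+1}=v_{j+1}<v_j\leq g_j$, so the point belongs to $E$. It follows that $\int_\Omega\theta^k\leq2^{-jp}$.

Since $s_{j+1}\omega+\ddc v_j\geq\eta_j\omega$, (F2) gives $\eta_j\int_\Omega\omega\wedge S\leq\int_\Omega\theta\wedge S$ for every mixed product $S$ of $\omega$ and $\theta$. By iteration,
\begin{equation}\label{mixed}
\int_\Omega\omega^{k-a}\wedge\theta^a\leq\eta_j^{a-k}2^{-jp}\qquad(0\leq a\leq k).
\end{equation}

\emph{Step 2: the increment of $M_j$.} Suppose that $h=M_{j+1}-M_j>0$. The function
\[W=\varphi_{j+1}-v_{j+1}-M_j\]
attains its maximum $h$ at some point $x$. Since $\varphi_{j+1}-M_j\leq\varphi_j-M_j\leq v_j$, we have $\{W>0\}\subset\Omega$. On $\{W>0\}$ we also have $v_{j+1}<g_{j+1}$, so $\theta^k=0$ there.

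Take coordinates $z$ centered at $x$, with bounds independent of $x$, in which $\omega=\ddc\tau$ and $|\tau|\leq C_1|z|^2$ on the unit ball. Put $R=2^{-j\eps}$. On $\{|z|<R\}$, consider the psh functions
\[\Phi=\varphi_{j+1}+\tau-M_j-C_1R^2,\qquad V=v_{j+1}+s_{j+1}\tau.\]
They satisfy $\ddc V=\theta$ and $W-2C_1R^2\leq\Phi-V\leq W$. So $w=(\Phi-V)_+$ satisfies $w\leq h$ and $\{w>0\}\subset\{W>0\}$.

Lemma~\ref{envelope}, applied to $\varphi_{j+1}$ and $v_{j+1}$, gives $W\geq h-2e^{-L_j}$ on $\{|z|\leq e^{-C_2L_j}\}$ for some constant $C_2\geq1$. Assume that $h\geq4C_1R^2+4e^{-L_j}$. Then $w\geq h/2$ on the sphere $|z|=Re^{-C_2L_j}$. We apply Lemma~\ref{mass} in the coordinates $z/R$, with $L=C_2L_j$. The Euclidean form in these coordinates is at most $CR^{-2}\omega$. Using \eqref{mixed} and $h\leq CL_j$, we obtain
\[h^k\leq C\sum_{a=0}^{k-1}L_j^ah^{k-a}(R^2\eta_j)^{a-k}2^{-jp}\leq CL_j^{k-1}h\,2^{-j(p-3k\eps)}.\]
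Thus $h\leq C\Lambda2^{-j\delta}$, where $\delta=\frac{p-3k\eps}{k-1}-1>0$. In all cases,
\[M_{j+1}-M_j\leq C\big(2^{-2j\eps}+e^{-2^j}+\Lambda2^{-j\delta}\big).\]
The sum of these bounds is at most $C\Lambda$, and $M_0\leq C\Lambda$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By (F3) and (F4), we may assume that $f$ and $u$ are smooth. If $|E|\leq e^{-t}$, then splitting $E$ according to whether $f\leq e^{t/2}$ gives
\[\int_Ef\omega^k\leq e^{-t/2}+A(2/t)^p\leq Ct^{-p}.\]
For $0<s\leq1$, the measure $(s\omega+\ddc P_su)^k$ is carried by $\{P_su=u\}$. By (F1), it is at most $f\omega^k$. So $\varphi=s^{-1}P_su$ satisfies \eqref{tail} with $\Lambda=Cs^{-k/p}$. Moreover, $P_{1/2}\varphi=s^{-1}P_{s/2}u$. Proposition~\ref{half} gives
\[0\leq P_su-P_{s/2}u\leq Cs^{1-k/p}.\]
Since $p<k$, summing over $s=1,\frac12,\frac14,\dots$ yields $u-P_su\leq Cs^{1-k/p}$ for dyadic $s$. The same bound follows for all $s$ by monotonicity. We take $u_s=P_su$.
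\end{proof}

\subsection{Defining sequences}
Let $0<a<1$. We say that a qpsh function $\varphi$ has \emph{order $a$ with constant $B$} if it is $B\omega$-psh and if, for each integer $l\geq1$, there is a $B2^{-l(1-a)}\omega$-psh function $\phi_l$ with $|\varphi-\phi_l|\leq B2^{la}$ almost everywhere.

\begin{lemma}\label{order}
Suppose that $\varphi$ has order $a$ with constant $B$, and let $2a<b<1$. Then $\varphi\in W^{1,2}(X)$ and
\[d\varphi\wedge d^c\varphi\leq C\omega+\ddc\varphi_1\]
for a qpsh function $\varphi_1$ of order $b$ with constant $C$. Here $C=C(X,\omega,a,b,B)$.
\end{lemma}

\begin{proof}
Put $\phi_0=\varphi$. After adding constants and enlarging $B$, we may assume that $\sup_X\phi_l=0$ for all $l\geq0$. By (F3), $\|\phi_l\|_{L^1}\leq C2^{-l(1-a)}$. So $\varphi=\sum_{l\geq0}w_l$ in $L^1$, where $w_l=\phi_l-\phi_{l+1}$ satisfies $|w_l|\leq M_l:=C2^{la}$.

The closed current $\Theta_l=C2^{-l(1-a)}\omega+\ddc(\phi_l+\phi_{l+1})$ dominates both $\ddc w_l$ and $-\ddc w_l$. Apply the identity $dw\wedge d^cw=\frac12\ddc w^2-w\,\ddc w$ to local mollifications of $w_l$ and pass to the limit. We find that $w_l\in W^{1,2}$ and
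\[dw_l\wedge d^cw_l\leq\tfrac12\ddc w_l^2+M_l\Theta_l\leq C2^{-l(1-2a)}\omega+\ddc\psi_l,\]
where $\psi_l=\frac12w_l^2+M_l(\phi_l+\phi_{l+1})$. In particular, $\psi_l$ agrees almost everywhere with a $C2^{-l(1-2a)}\omega$-psh function. Both $\|\psi_l\|_{L^1}$ and $\|dw_l\|_{L^2}^2$ are at most $C2^{-l(1-2a)}$. Hence $\varphi\in W^{1,2}$.

Choose $\lambda_l=C2^{l(b-2a)}$ with $\sum_l\lambda_l^{-1}\leq1$. The series $\varphi_1=\sum_l\lambda_l\psi_l$ converges in $L^1$. By the Cauchy-Schwarz inequality,
\[d\varphi\wedge d^c\varphi\leq\sum_l\lambda_l\,dw_l\wedge d^cw_l\leq C\omega+\ddc\varphi_1.\]
To find the order of $\varphi_1$, fix $m\geq1$ and consider
\[\Phi_m=\sum_{l\geq m}\lambda_l\psi_l+2\Big(\sum_{l<m}\lambda_lM_l\Big)\phi_m.\]
The coefficient of $\phi_m$ is at most $C2^{m(b-a)}$, so both terms are $C2^{-m(1-b)}\omega$-psh. For $l\leq m$ we have $|\phi_l-\phi_m|\leq C2^{ma}$. Therefore
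\[|\varphi_1-\Phi_m|\leq\sum_{l<m}\lambda_l\big(M_l^2+CM_l2^{ma}\big)\leq C2^{mb}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
We may decrease $p$ so that $p<k$ while keeping the hypothesis. Then $a_0=1-p/k$ lies in $(0,2^{-q})$. Theorem~\ref{thmD}, with $s=2^{-l(1-a_0)}$, says that $u$ has order $a_0$ with constant $C$. Choose $a_1,\dots,a_q<1$ with $a_j>2a_{j-1}$. Applying Lemma~\ref{order} $q$ times produces the required functions $\varphi_1,\dots,\varphi_q$, with $c_j\leq C$.
\end{proof}

\subsection{Surfaces}
For the endpoint in dimension two, we use Lamari's duality lemma \cite[Lemme 3.3]{Lam}. Let $\sigma$ be a smooth real $(1,1)$-form on a compact complex surface, not necessarily closed. Suppose that $\int\sigma\wedge S\geq0$ for every Hermitian form $S>0$ with $\ddc S=0$. The lemma says that $\sigma+\ddc\Psi\geq0$ for some distribution $\Psi$. To verify its hypothesis we use an auxiliary Monge-Amp\`ere equation, as Chiose \cite{Chi} and Popovici \cite{Pop} did in their work on transcendental Morse inequalities.

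\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
Suppose first that $f$ is smooth and positive. Let $\psi$ be a smooth $\omega$-psh function with $\sup_X\psi=0$. Since $u,\psi\leq0$, Stokes' formula gives
\begin{align*}
\int_Xdu\wedge d^cu\wedge\omega_\psi&\leq\int_X(-u)\,\omega_u\wedge\omega_\psi\\
&=\int_X(-u)\,\omega_u\wedge\omega+\int_X(-\psi)\,\omega_u\wedge\ddc u\leq\int_X(-u-\psi)\,\omega_u^2.
\end{align*}
The last integral is at most $C$, by (F3), \eqref{Orlicz} with $p=1$, and the inequality $xy\leq x\log(e+x)+e^y$ for $x,y\geq0$. So the positive form $\xi=\omega+du\wedge d^cu$ satisfies $\int_X\xi\wedge\omega_\psi\leq C_1$ for all such $\psi$.

Let $S>0$ satisfy $\ddc S=0$, and put $m=\int_X\xi\wedge S$. By Yau's theorem, there is a K\"ahler form $\omega_\psi$ with $\omega_\psi^2=m^{-1}\xi\wedge S$. Diagonalizing $\omega_\psi$ and $S$ at a point shows that, as densities with respect to $\omega^2$,
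\[(\omega_\psi\wedge S)(\omega_\psi\wedge\xi)\geq\tfrac12\,\omega_\psi^2\,(\xi\wedge S)=\tfrac1{2m}(\xi\wedge S)^2.\]
By the Cauchy-Schwarz inequality,
\[\frac m2\leq\int_X\omega_\psi\wedge S\cdot\int_X\omega_\psi\wedge\xi\leq C_1\int_X\omega\wedge S.\]
Lamari's lemma, applied to $\sigma=2C_1\omega-\xi$, gives
\[du\wedge d^cu\leq2C_1\omega+\ddc\Psi.\]
In particular, $\Psi$ is $2C_1\omega$-psh, and we normalize $\sup_X\Psi=0$.

For general $f$, apply this to the approximations in (F4). Their solutions are bounded in $W^{1,2}$, so they converge to $u$ weakly in $W^{1,2}$. By (F3), a subsequence of the functions $\Psi$ converges in $L^1$. The inequality passes to the limit by weak lower semicontinuity. This completes the proof.
\end{proof}

\end{document}
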